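# Embeddings in simple algebras of subexponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a countable dimensional Lie algebra over any field embeds in a finitely generated *simple* Lie algebra of subexponential growth if and only if it has locally subexponential growth. The same statement for associative algebras is false. We give a criterion for such an embedding, and show that a simple or residually finite dimensional algebra of countable dimension and Gelfand–Kirillov dimension $d$ embeds in a 2-generated simple algebra of Gelfand–Kirillov dimension at most $2d+2$. The proofs use a periodic version of the matrix wreath product.

## 1. Introduction

Classical embedding theorems come in two stages. Higman, Neumann and Neumann [12] placed any countable group inside a finitely generated one, and Gorjuškin [9] and Hall [11] showed that the larger group can be taken simple. For embeddings in simple associative and Lie algebras see Bokut [6] and Bokut, Chen and Mo [7]. These results give no control of growth.

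The first stage has since been carried out with such control. Bartholdi and Erschler [4] did it for groups of locally subexponential growth. Bell, Small and Smoktunowicz [5] did it for algebras of finite Gelfand–Kirillov dimension. Alahmadi, Alsulami, Jain and Zelmanov [1] treated associative algebras of locally subexponential growth, and Alahmadi and Alsulami [3] treated Lie algebras in characteristic $\ne2$.

The associative algebras built in this way are not simple, since the given algebra is placed in a corner of a proper ideal. They can be made primitive [2], but we shall see that those of [1] do not even embed in simple algebras of subexponential growth. Finitely generated simple algebras with many growth rates were constructed by Nekrashevych [14] and Greenfeld [10]. To our knowledge, there has been no general theorem on which algebras they can contain.

Here we carry out the second stage. We

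1. show that local subexponential growth is the only condition needed to embed a countable dimensional Lie algebra in a finitely generated simple Lie algebra of subexponential growth;
2. find an obstruction for associative algebras, and show that it is simplicity, never finite generation, that is obstructed;
3. embed simple and residually finite dimensional algebras in 2-generated simple algebras, with bounds on growth;
4. embed an arbitrary countable dimensional algebra in a 2-generated algebra *with the same identity element*, with the same bounds.

Part (4) is the basis of the others. The idea of storing a generating sequence sparsely in one infinite matrix comes from [1, 4, 5]. Algebras generated by a shift and an almost periodic sequence appear in [14]. Lemma 5 adapts a construction of Goodearl [8], and Lemma 7 uses the familiar action of a Lie algebra on the dual of its enveloping algebra. The new ingredient is a matrix that repeats each generator periodically, in such a way that a short product cannot use late generators twice.

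## 2. Definitions and Main Results

The ground field $F$ is arbitrary. Unless stated otherwise, associative algebras have an identity $1\neq0$, and subalgebras and homomorphisms preserve it.

Let an algebra $A$ be generated by a finite dimensional subspace $V$. We write $V^n$ for the span of the products of at most $n$ elements of $V$, and put $g(V,n)=\dim_FV^n$. For Lie algebras, products are replaced by commutators. The growth is *subexponential* if $g(V,n)^{1/n}\to1$. An algebra has *locally subexponential growth* if this holds for all its finitely generated subalgebras. Its *Gelfand–Kirillov dimension* $\operatorname{GKdim}$ is the supremum of $\limsup_n \log g(V,n)/\log n$ over these subalgebras.

We use the following terminology from [1]. Write $f\preceq g$ if $f(n)\le cg(cn)$ for some $c\in\mathbb N$ and all $n$. A function $f$ is *weakly bounded* by $g$ if $f\preceq g(n)n^\alpha$ for every $\alpha>0$. The growth of $A$ is *locally weakly bounded* by $g$ if the growth function of each finitely generated subalgebra is weakly bounded by $g$. A nondecreasing function $h:\mathbb N\to\mathbb N$ is *superlinear* if $h(n)/n\to\infty$.

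Passing to a quotient, a finitely generated subalgebra or a matrix algebra does not increase growth in the sense of $\preceq$. The growth of a tensor product is at most the product of the growths of the factors.

**Theorem 1.** *Let $A$ be a countable dimensional associative algebra. In each of the following cases $A$ embeds, with the same identity element, in a 2-generated algebra $C$ with the stated property.*

*(a) If the growth of $A$ is locally weakly bounded by a nondecreasing function $f$, and $h$ is superlinear, then the growth of $C$ is weakly bounded by $f(h(n))^2n^2$.*

*(b) If $A$ has locally subexponential growth, then $C$ has subexponential growth.*

*(c) If $\operatorname{GKdim}A\le d$, then $\operatorname{GKdim}C\le 2d+2$.*

*If $A$ is simple or residually finite dimensional, then $C$ can be chosen simple.*

The last assertion covers all finitely generated connected graded algebras, and the group algebras of countable residually finite groups. More generally, we have the following criterion.

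**Theorem 2.** *A countable dimensional associative algebra $A$ embeds in a 2-generated simple algebra of subexponential growth if and only if the following two conditions hold:*

*(i) $A$ has locally subexponential growth;*

*(ii) each nonzero element of $A$ survives under some homomorphism from $A$ to a countable dimensional simple algebra of locally subexponential growth.*

Condition (ii) cannot be omitted. Let $M_\infty(F)$ be the algebra of infinite matrices with finitely many nonzero entries. The algebra $E=F\cdot1+M_\infty(F)$ is locally finite dimensional.

**Theorem 3.** *A simple associative algebra, with or without identity, that contains a copy of $E$ has a finitely generated subalgebra of exponential growth. Here the identity of $E$ need not be an identity of the simple algebra.*

Copies of $E$ occur in the algebra $F\langle x,y\mid yx=1\rangle$, which has quadratic growth, and in all the algebras $A^{(c)}$ of [1].

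For Lie algebras there is no obstruction at all.

**Theorem 4.** *For a countable dimensional Lie algebra $L$ over any field, the following are equivalent:*

*(i) $L$ has locally subexponential growth;*

*(ii) $L$ embeds in a finitely generated simple Lie algebra of subexponential growth;*

*(iii) the enveloping algebra $U(L)$ embeds in a 2-generated simple associative algebra of subexponential growth.*

By taking direct sums, we see that any countable family of such Lie algebras fits into a single finitely generated simple Lie algebra of subexponential growth.

Two points are left open. We do not know whether the bound $2d+2$ is optimal for $d>0$. We also have no description of condition (ii) of Theorem 2 that avoids reference to other algebras.

## 3. Periodic Wreath Products

Let $A$ be generated by $a_1,a_2,\dots$. We work in the algebra of $\mathbb Z\times\mathbb Z$ matrices over $A$ with finitely many nonzero entries in every row and every column. An element of $A$ is identified with a scalar matrix, and a function $\chi:\mathbb Z\to F$ with a diagonal matrix. Let
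$$t=\sum_{x\in\mathbb Z}e_{x+1,x}(1).$$
Elements of $A$ commute with $t$ and with all functions. Moreover,
$$\chi t^s=t^s\chi^{(s)},\qquad\text{where }\chi^{(s)}(x)=\chi(x+s).$$

Let $\nu$ be the 2-adic valuation. Put $p(x)=1$ if $x\ne0$ and $\nu(x)$ is even, and $p(x)=0$ otherwise.

Choose powers of two $1=Q_0<Q_1<Q_2<\cdots$ with
$$Q_k\ge 2^8Q_{k-1}^{\,k+1},$$
and put $N_k=Q_k/(8Q_{k-1})$. The integers $N_k$ increase, and
$$Q_{k-1}\le N_k^{1/k}.\tag{1}$$
Once $Q_{k-1}$ is fixed, we can make $N_k$ as large as we wish.

For $k\geq1$, let $\eta_k$ be the characteristic function of the odd multiples of $Q_k$. Define an integer $s_k$ by
$$0<s_k<2Q_k,\qquad 3s_k\equiv1\pmod{2Q_k},$$
and put
$$c_k=a_kt^{s_k}\eta_k,\qquad c=\sum_{k\ge1}c_k.$$
If $c_k$ has a nonzero entry in position $(y,x)$, then $\nu(x)=\nu(3y-1)=\nu(Q_k)$. Thus each row and each column of $c$ has at most one nonzero entry.

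Let $A^{[c]}$ be the algebra generated by
$$V=\operatorname{span}(1,t,t^{-1},p,c).$$

**Lemma 1.** *The algebra $A^{[c]}$ contains $A$ as the algebra of scalar matrices.*

*Proof.* Let $\varepsilon_m$ be the characteristic function of $2^m\mathbb Z$. We show by induction that $\varepsilon_m\in A^{[c]}$, starting with $\varepsilon_0=1$.

Put $p_m=p$ for even $m$ and $p_m=1-p$ for odd $m$. Then $p_m(2^my)$ equals $1$ if $y$ is odd, and $0$ if $y\equiv2\pmod 4$. When $y$ is even, one of $y$ and $y+2$ is congruent to $2$ modulo $4$. Consequently
$$\varepsilon_m\,p_m\,p_m^{(2^{m+1})}=\varepsilon_m-\varepsilon_{m+1}.$$
This completes the induction and shows that every $\eta_k$ lies in $A^{[c]}$.

The functions $\eta_k$ have disjoint supports, so $t^{-s_k}c\eta_k=a_k\eta_k$. Finally,
$$a_k=\sum_{i=0}^{2Q_k-1}t^i(a_k\eta_k)t^{-i}\in A^{[c]}.\qquad\square$$

By a *monomial* we mean a product of the letters $t,t^{-1},p,c_1,c_2,\dots$. Read from right to left, a monomial moves a point of $\mathbb Z$. The letters $t^{\pm1}$ move it by $\pm1$, the letter $p$ does not move it, and $c_k$ moves it by $s_k$. If the monomial is nonzero, then for some starting point each letter $c_k$ is applied at a point of the support of $\eta_k$.

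The next lemma is the reason for the choice of $s_k$.

**Lemma 2.** *Let $k\ge1$.*

*(1) If $3y\equiv1$ and $z\equiv0\pmod{Q_k}$, then $|y-z|\ge Q_k/4$.*

*(2) In a nonzero monomial, any two occurrences of letters $c_i,c_j$ with $i,j\ge k$ are separated by at least $N_k$ letters.*

*Proof.* The integer $3(y-z)-1$ is a nonzero multiple of $Q_k$. Hence $|y-z|\ge(Q_k-1)/3\ge Q_k/4$, which proves (1).

In (2) we may assume that no letter $c_l$ with $l\ge k$ lies between the two occurrences. After the right one, the point is at some $y$ with $3y\equiv1\pmod{Q_k}$. Just before the left one, it is at a multiple of $Q_k$. Each letter in between moves it by at most $2Q_{k-1}$. By (1), there are at least $Q_k/(8Q_{k-1})$ such letters. $\square$

## 4. Growth of the Algebras $A^{[c]}$

Let $g_k(n)$ be the dimension of the span of the products of at most $n$ of the elements $a_1,\dots,a_k$, including the empty product.

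**Lemma 3.** *If $N_k\le n<N_{k+1}$, then*
$$g(V,n)\le 5\cdot10^4\;n^{2+2/k}\,g_k(n)^2.$$

*Proof.* Put $Q=Q_{k+1}$ and $c'=\sum_{j>k}c_j$. Let $U$ be the span of the monomials of length at most $n$ in $t^{\pm1},p,c_1,\dots,c_k$.

Substitute $c=c_1+\dots+c_k+c'$ in a product of at most $n$ generators and expand. Each entry of a term containing $c'$ twice is a finite sum of entries of monomials that contain two letters $c_i,c_j$ with $i,j>k$. These monomials vanish by Lemma 2, because $n<N_{k+1}$. Therefore
$$V^n\subseteq U+Uc'U.\tag{2}$$

*The form of the elements of $U$.* By Lemma 2, a nonzero monomial of $U$ contains $c_k$ at most $1+n/N_k\le2n/N_k$ times. The absolute values of its moves thus add up to at most
$$2Q_{k-1}n+2Q_k\cdot\frac{2n}{N_k}=34Q_{k-1}n=:R.$$
The bounds on $n$ and the inequality $Q_k\geq 2^8Q_{k-1}$ give
$$4Q_k<R<Q/4.\tag{3}$$

Let $W\subseteq A$ be the subspace of dimension $w=g_k(n)$ described above. Let $X$ be the algebra of functions generated by the $p^{(i)}$ and $\eta_j^{(i)}$ with $|i|\le R$ and $j\le k$. Moving all functions to the right in a monomial, we obtain
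$$U\subseteq\sum_{|s|\le R}Wt^sX.\tag{4}$$

*The functions in $X$.* Let $M>2R$ be a power of two. By (3), $2Q_k$ divides $M$. The interval $[x-R,x+R]$ contains at most one multiple of $M$, and away from the multiples of $M$ the function $p$ is $M$-periodic. So the values at $x$ of all functions in $X$ are determined by two data:

- the residue of $x$ modulo $M$;
- the value of $p$ at the multiple of $M$ in $[x-R,x+R]$, if there is one.

Taking $M$ minimal gives $\dim X\le2M\le8R$. By (4),
$$\dim U\le8R(2R+1)w.\tag{5}$$

*The space $Uc'U$.* Let $\varepsilon$ be the characteristic function of $Q\mathbb Z$. Let $\theta$ be that of the residue class $\{y:3y\equiv1\pmod Q\}$. Then $c'=\theta c'\varepsilon$. We apply the preceding paragraph with $M=Q$.

By Lemma 2(1) and (3), the support of $\theta$ is at distance greater than $R$ from $Q\mathbb Z$. Every function in $X$ is therefore constant on it, and (4) gives
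$$\dim U\theta\le(2R+1)w.$$

On any one residue class modulo $Q$, the functions in $X$ span a space of dimension at most $2$. Since $\varepsilon Wt^sX=Wt^s\varepsilon^{(s)}X$, we get
$$\dim\varepsilon U\le2(2R+1)w.$$

As $Uc'U=(U\theta)c'(\varepsilon U)$, it follows from (2) and (5) that
$$g(V,n)\le8R(2R+1)w+2(2R+1)^2w^2\le42R^2w^2.$$
By (1), $R\le34\,n^{1+1/k}$, and the lemma follows. $\square$

*Proof of Theorem 1, apart from its last assertion.* Choose the numbers $Q_k$ in turn, so large that for all $n\ge N_k$ we have
$$g_k(n)\le f(h(n))n^{1/k},\qquad g_k(n)\le e^{n/k},\qquad g_k(n)\le n^{d+1/k}$$
in cases (a), (b) and (c) respectively. In case (a) this is possible because $g_k\preceq f(n)n^{1/(2k)}$ and $h(n)$ eventually exceeds any fixed multiple of $n$.

The index $k$ in Lemma 3 tends to infinity with $n$. Hence $A^{[c]}$ has the required growth, and it contains $A$ by Lemma 1.

We pass to two generators by the usual matrix device, as in [1]. Let an algebra $D$ be generated by $v_1,\dots,v_r$, where $r\ge1$, and put $m=r+1$. In $M_m(D)$ consider
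$$x=\sum_{i<m}e_{i,i+1}(1),\qquad y=e_{m1}(1)+\sum_{i=1}^re_{1,i+1}(v_i).$$
Then $x^{m-1}y=e_{11}(1)$ and $ye_{11}(1)=e_{m1}(1)$. Multiplying these by powers of $x$ gives all $e_{1j}(1)$ and $e_{i1}(1)$. We then recover the $v_i$ from $y$, so $x$ and $y$ generate $M_m(D)$. The algebra $D$ embeds in $M_m(D)$ as the scalar matrices. Apply this to $D=A^{[c]}$. $\square$

## 5. Simple Associative Algebras

Call a subalgebra $A$ of $B$ *full* if $BaB=B$ for every nonzero $a\in A$. Fullness persists when $B$ is enlarged without changing the identity. This is why the identity had to be preserved in Section 3.

**Lemma 4.** *Let $A$ be full in a countable dimensional algebra $B$ that satisfies the hypothesis of Theorem 1(a), (b) or (c). Then there is a homomorphism, injective on $A$, from $B$ to a 2-generated simple algebra that satisfies the corresponding growth bound.*

*Proof.* Embed $B$ in a 2-generated algebra $C$ as in Section 4, and let $I$ be a maximal ideal of $C$. A nonzero element of $A\cap I$ would generate the unit ideal, so $A\cap I=0$. The algebra $C/I$ is simple and grows no faster than $C$. $\square$

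**Lemma 5.** *Let $\pi_k:A\to S_k$, $k\geq1$, be homomorphisms to simple algebras with $\bigcap_k\ker\pi_k=0$. Then $A$ is full in the union $B$ of an ascending chain of algebras*
$$B_k\cong M_{2^k}(A\otimes S_1\otimes\dots\otimes S_k),\qquad B_0=A.$$

*Proof.* Put $T_k=S_1\otimes\dots\otimes S_k$ and $T_0=F$. The formula
$$a\otimes\tau\longmapsto\operatorname{diag}\bigl(a\otimes\tau\otimes1,\ \ 1\otimes\tau\otimes\pi_k(a)\bigr)$$
defines an embedding $A\otimes T_{k-1}\to M_2(A\otimes T_k)$. Applying it to matrix entries gives an embedding $B_{k-1}\to B_k$.

By induction, the image of $a\in A$ in $B_k$ is a diagonal matrix with $a\otimes1$ among its entries. For $k\ge1$, another entry is then $1\otimes\dots\otimes1\otimes\pi_k(a)$. If $\pi_k(a)\neq0$, this entry generates the unit ideal of $A\otimes T_k$, since $S_k$ is simple. Hence $a$ generates the unit ideal of $B_k$. $\square$

If a family of homomorphisms separates the elements of a countable dimensional algebra, then so does a countable subfamily. Indeed, finitely many of them suffice for each finite dimensional subspace.

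*Proof of the last assertion of Theorem 1.* If $A$ is simple, apply Lemma 4 with $B=A$.

If $A$ is residually finite dimensional, we can take matrix algebras over $F$ for the $S_k$ in Lemma 5. Each $B_k$ is then a matrix algebra over $A$. So $B$ is countable dimensional and satisfies the same growth hypothesis as $A$, and Lemma 4 applies. $\square$

*Proof of Theorem 2.* The two conditions are clearly necessary. If they hold, apply Lemma 5 with countable dimensional simple algebras $S_k$ of locally subexponential growth.

A finitely generated subalgebra of $B$ lies in a matrix algebra over a finite tensor product of finitely generated algebras of subexponential growth. Thus $B$ has locally subexponential growth, and Lemma 4 completes the proof. $\square$

*Proof of Theorem 3.* Let $S\supseteq E$ be simple. Denote the identity of $E$ by $e$ and its matrix units by $e_{ij}$, $i,j\geq1$. Since $Se_{11}S=S$, we can write
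$$e=\sum_{i=1}^Nu_ie_{11}v_i,\qquad u_i,v_i\in S.$$
For $r=0,1$ put
$$x_r=\sum_{i=1}^Ne_{rN+i,\,1}v_i,\qquad y_r=\sum_{i=1}^Nu_ie_{1,\,rN+i}.$$
Then $y_rx_s=\delta_{rs}e$ and $ex_s=x_s$. It follows that
$$y_{r_n}\cdots y_{r_1}x_{s_1}\cdots x_{s_n}$$
equals $e$ if $(r_1,\dots,r_n)=(s_1,\dots,s_n)$, and $0$ otherwise. The $2^n$ words of length $n$ in $x_0,x_1$ are therefore linearly independent. $\square$

## 6. Simple Lie Algebras

The first lemma is due to M. K. Smith [13]. We recall the argument.

**Lemma 6.** *If a Lie algebra $L$ has locally subexponential growth, then so does $U(L)$.*

*Proof.* We may assume that $L$ is generated by a finite dimensional subspace $V$. Choose an ordered basis of $L$ compatible with the filtration $V^1\subseteq V^2\subseteq\cdots$, and let $b_i$ be the number of basis elements of weight $i$.

A product of $n$ elements of $V$ in $U(L)$ is a combination of ordered monomials of weight at most $n$. These monomials are counted by the series $\prod_i(1-z^i)^{-b_i}$. It converges for $0<z<1$, because $\sum_i b_iz^i$ does. Hence their number grows subexponentially. $\square$

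**Lemma 7.** *Let $L$ be a countable dimensional Lie algebra of locally subexponential growth. Then $U=U(L)$ is full in a countable dimensional algebra of locally subexponential growth.*

*Proof.* Let $O=U^*$ with the convolution product. This algebra is commutative. An element $g\in O$ with $g(1)=0$ has $m$-th power vanishing on products of fewer than $m$ elements of $L$. By the geometric series, every $g$ with $g(1)\neq0$ is therefore invertible.

The formula $(u\cdot g)(v)=g(vu)$ makes $O$ a left $U$-module on which $L$ acts by derivations. Form the smash product $O\#U$. In it,
$$ug=\sum(u_{(1)}\cdot g)\,u_{(2)},\qquad\text{where }\Delta u=\sum u_{(1)}\otimes u_{(2)}.$$

*Growth.* Regard $O$ as an abelian Lie algebra. Then $O\#U$ is a homomorphic image of $U(L\ltimes O)$.

A finitely generated subalgebra of $L\ltimes O$ lies in some $L_0\ltimes U(L_0)O_0$, where $L_0$ is finitely generated and $O_0$ is finite dimensional. The growth of this Lie algebra is at most that of $L_0$ plus $\dim O_0$ times that of $U(L_0)$. This is subexponential by Lemma 6. A second application of Lemma 6 shows that $O\#U$ has locally subexponential growth.

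*Fullness.* Fix an ordered basis $x_1,x_2,\dots$ of $L$. For $m\ge1$, let $K_m$ be the span of the ordered monomials of degree at most $m$ in those $x_i$ with $i\le m$. It is a finite dimensional subcoalgebra, and $U=\bigcup_m K_m$.

Denote these monomials by $w_1,\dots,w_r$. Let $g_1,\dots,g_r\in O$ be the corresponding coordinate functionals for the Poincaré–Birkhoff–Witt basis. We have
$$(w_i\cdot g_j)(1)=g_j(w_i)=\delta_{ij}.$$
So the determinant of the matrix $(w_i\cdot g_j)$ is invertible in $O$. Let $(f_{jl})$ be the inverse matrix.

Take $0\ne u\in K_m$ and write $\Delta u=\sum_iw_i\otimes u_i$. For every $l$,
$$\sum_jf_{jl}\,u\,g_j=\sum_i\Bigl(\sum_j(w_i\cdot g_j)f_{jl}\Bigr)u_i=u_l.\tag{6}$$
Choose for $w_l$ a monomial of maximal degree that occurs in $u$. In multi-index notation,
$$\Delta x^\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta x^\beta\otimes x^{\alpha-\beta}.$$
Hence $u_l$ is the coefficient of $w_l$ in $u$, which is a nonzero scalar.

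Let $B\subseteq O\#U$ be generated by $U$ and by the elements $g_j,f_{jl}$ obtained for all $m$. This algebra is countable dimensional, and $U$ is full in it by (6). $\square$

*Proof of Theorem 4.* Each of (ii) and (iii) clearly implies (i). Assume (i), and take $B$ from Lemma 7.

Let $\mathcal W=F\langle y,z\mid yz-zy=1\rangle$ be the Weyl algebra. The algebra $B\otimes\mathcal W$ has locally subexponential growth, and $U(L)\otimes 1$ is full in it. Lemma 4 gives a homomorphism from $B\otimes\mathcal W$ to a 2-generated simple algebra $C$ of subexponential growth that is injective on $U(L)$. This proves (iii).

Since $x\otimes1=[1\otimes y,\,x\otimes z]$, every element of $L$ is a commutator in $C$.

Let $\mathfrak g$ be the Lie subalgebra of $M_3(C)$ generated by all $e_{ij}(a)$ with $i\ne j$ and $a\in C$. For distinct $i,j,k$,
$$[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab).\tag{7}$$
Thus $\mathfrak g=[\mathfrak g,\mathfrak g]$. Moreover, $\mathfrak g$ is generated by the finitely many $e_{ij}(v)$ in which $i\neq j$ and $v$ is $1$ or one of the two generators of $C$. Its growth is at most nine times that of $C$, and so is subexponential.

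The identity
$$e_{11}([a,b])=[e_{12}(a),e_{21}(b)]-[e_{12}(ba),e_{21}(1)]$$
shows that $x\mapsto e_{11}(x)$ is an embedding of $L$ in $\mathfrak g$.

Suppose that an ideal $I$ of $\mathfrak g$ contains $e_{11}(x)$ for some nonzero $x\in L$. For all $a,b\in C$, it then contains
$$[e_{31}(a),[e_{11}(x),e_{12}(b)]]=e_{32}(axb).$$
As $C$ is simple, $e_{32}(C)\subseteq I$. By (7), $I$ contains every $e_{ij}(C)$ with $i\neq j$, so $I=\mathfrak g$.

Being nonzero and finitely generated, $\mathfrak g$ has a maximal proper ideal $\mathfrak m$. The quotient $\mathfrak g/\mathfrak m$ is perfect and has no nontrivial ideals, so it is simple. It is finitely generated and has subexponential growth. By the preceding paragraph, $e_{11}(L)\cap\mathfrak m=0$, so $L$ embeds in $\mathfrak g/\mathfrak m$. This proves (ii). $\square$
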